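# The Optimal Width Condition for SRB Measures of Hyperbolic Piecewise Smooth Mappings of a Rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jakobson and Newhouse constructed Sinai-Ruelle-Bowen measures for hyperbolic mappings of a square with countably many branches. They assumed a summability condition on the widths of the branches and left open whether it is needed. We find the exact condition on the maximal widths. It is weaker than theirs and allows infinite entropy. For every sequence of widths which violates it, we construct a mapping whose time averages diverge almost everywhere. We also show that no decay condition is needed if the mapping is invertible and the maximal and minimal widths are comparable, and that neither of these two assumptions is enough alone.

## 1 The Folklore Theorem in one and two dimensions

Consider a map of the unit interval with countably many $C^2$ branches, each of them onto, whose domains fill the interval up to a null set. The Folklore Theorem says that uniform expansion and bounded distortion yield an ergodic invariant probability equivalent to Lebesgue measure. It does not matter how slowly the lengths of the domains decay.

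Jakobson and Newhouse proved an analog for piecewise hyperbolic maps $F$ of the square $Q=[0,1]^2$, first in the invertible case [10] and then in general [11]. Following them, we call an ergodic invariant probability $\mu$ an *SRB measure* if its basin has positive area. The *basin* consists of the points $z$ such that

$$\frac1n\sum_{k=0}^{n-1}\Phi(F^kz)\to\int\Phi\,d\mu\quad\text{for all continuous }\Phi:Q\to\mathbf R. \tag{1}$$

One hypothesis of their theorem, the summability condition G3 recalled below, has no one-dimensional counterpart. Remark 2.4 of [11] leaves open whether it is necessary.

Jakobson [9] and Jakobson and Simonelli [12] later obtained exponential mixing under stronger hypotheses. Fakhari, Hedyehloo and Soufi [7] construct the measure without G3, but they require uniformly bounded second derivatives. In [11] the second derivatives may grow like the square of the first. We answer the question in that setting: G3 can be weakened, it cannot be dropped, and there is an exact replacement.

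Our existence proof does not use absolute continuity of the stable foliation. It uses standard pairs, as in Chernov and Dolgopyat [4], together with a coupling which may fail infinitely often, but only with frequency zero. That idea goes back to Harris [8] and Berbee [1] in the theory of chains with infinite memory; see also [3], [5], and [13], where it yields the Bernoulli property. Our examples draw on the hierarchy of memory lengths of Bramson and Kalikow [2], which Stenflo [16] carried over to iterated function systems. Their rule of copying a past symbol is related to the imitation models of [6]. The main new difficulty is to make such a construction work for an arbitrary prescribed sequence of widths, down to the threshold.

## 2 Geometric, hyperbolicity and distortion conditions

We recall the setting of [11]. For $i\ge1$ we are given a *post* and a *strip* in $Q$,

$$E_i=\{x_i^-(y)\le x\le x_i^+(y),\ 0\le y\le1\},\qquad S_i=\{y_i^-(x)\le y\le y_i^+(x),\ 0\le x\le1\}.$$

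The functions $x_i^-<x_i^+$ and $y_i^-<y_i^+$ are smooth, with slopes at most $\alpha<1$ in absolute value. A $C^2$ diffeomorphism $f_i$, defined near $E_i$, takes $E_i$ onto $S_i$ and lateral sides onto lateral sides. We put $F=f_i$ on $\operatorname{int}E_i$, where interiors are relative to $Q$.

For $z=(x,y)$ let $\delta_z(E_i)=x_i^+(y)-x_i^-(y)$. Its extreme values are $\delta_{i,max}$ and $\delta_{i,min}$. Area is denoted by $mes$. The geometric conditions are:

G1. The posts have disjoint interiors.

G2. $mes(Q\setminus\bigcup_iE_i)=0$.

G3. $-\sum_i\delta_{i,max}\log\delta_{i,min}<\infty$.

The hyperbolicity and distortion conditions ask for constants $K_0>1$ and $C_0$ such that every branch $f=f_i$ satisfies the following on $E_i$. Here $f_{1x},f_{1y},f_{2x},f_{2y}$ are the entries of $Df$, and $|D^2f|$ is the largest absolute value of a second partial derivative.

H1. $|f_{2x}|+\alpha|f_{2y}|+\alpha^2|f_{1y}|\le\alpha|f_{1x}|$.

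H2. $|f_{1x}|-\alpha|f_{1y}|\ge K_0$.

H3. $|f_{1y}|+\alpha|f_{2y}|+\alpha^2|f_{2x}|\le\alpha|f_{1x}|$.

H4. $|f_{1x}|-\alpha|f_{2x}|\ge K_0|\det Df|$.

D1. $|D^2f(z)|\,\delta_z(E_i)\le C_0|f_{1x}(z)|$.

We call $F$ *admissible* if it satisfies G1, G2, H1–H4 and D1. Condition G3 is not assumed.

We use the max norm and put $\lambda=1/K_0$. By Proposition 2.1 of [11], $Df_i$ maps the cone $K^u=\{|v_2|\le\alpha|v_1|\}$ into itself, $Df_i^{-1}$ maps $K^s=\{|v_1|\le\alpha|v_2|\}$ into itself, and each expands its cone by a factor of at least $K_0$.

A post of maximal width $d$ has width at least $d/2$ on an interval of length $d/4$. Hence

$$mes\,E_i\ge\delta_{i,max}^2/8, \tag{2}$$

and $\delta_{i,max}\to0$. The same inequality relates the area of a strip to its maximal height.

## 3 Width conditions and the main theorems

For a sequence $d_i\to0$ in $(0,1]$, define the truncated entropy

$$H(t)=\sum_id_i\min\Big(t,\log\frac1{d_i}\Big).$$

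We consider two conditions.

W1. For $d_i=\delta_{i,max}$ we have $\displaystyle\liminf_{t\to\infty}\frac{H(t)}{\log t}=0$.

W2. $\sup_i\delta_{i,max}/\delta_{i,min}<\infty$, and $\sum_i(mes\,S_i)^s<\infty$ for some $s>0$.

**Theorem 3.1** *Let $F$ be admissible and satisfy W1 or W2. Then $F$ has an SRB measure $\mu$ whose basin has full area. The natural extension of $(F,\mu)$ is isomorphic to a Bernoulli shift, and for Lebesgue almost every $z$,*

$$\lim_{n\to\infty}\frac1n\log\|DF^n(z)\|=h_\mu(F)\in(0,\infty]. \tag{3}$$

*The entropy is finite if $-\sum_i\delta_{i,max}\log\delta_{i,max}<\infty$.*

We say that $F$ has *divergent averages* if, for Lebesgue almost every $z$, the averages in (1) fail to converge for some continuous $\Phi$. Such a map has no SRB measure.

**Theorem 3.2** *Let $d_i\to0$ be any sequence in $(0,1)$ with $\liminf_{t\to\infty} H(t)/\log t>0$. There is an admissible map with $C^\infty$ branches and divergent averages such that $\delta_{i,max}\le d_i$ for all large $i$. If $\sum d_i<\infty$, one can arrange $\delta_{i,max}=d_i$ for all large $i$.*

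Thus the bound $\delta_{i,max}\le d_i$ for large $i$ guarantees an SRB measure **if and only if** $\liminf H(t)/\log t=0$.

**Theorem 3.3** *Each of the following classes contains an admissible map with $C^\infty$ branches, $\sum\delta_{i,max}<\infty$, and divergent averages:*

*1. maps whose strips are pairwise disjoint;*

*2. maps whose posts are straight rectangles, so that $\delta_{i,max}=\delta_{i,min}$.*

**Remark 3.4** Under G3 the function $H$ is bounded, so Theorem 3.1 contains the main theorem of [11]. Condition W1 does not involve $\delta_{i,min}$. It holds whenever $\delta_{i,max}=o(1/(i\log^2i))$. On the other hand, for every $c>0$ there is a counterexample with $\delta_{i,max}=c/(i\log^2i)$ for large $i$. Straight posts with widths of order $1/(i\log^2i\,\log\log i)$ satisfy W1 and give infinite entropy, by Section 7.

**Remark 3.5** If the strips have disjoint interiors, the second half of W2 holds with $s=1$. So G3 can be omitted for invertible maps with $\delta_{i,max}\le C\delta_{i,min}$. Theorem 3.3 shows that neither half of W2 suffices alone.

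**Remark 3.6** The constant $K_0$ in Theorem 3.2 depends on the sequence. We do not determine the critical decay of the widths within the two classes of Theorem 3.3.

Theorem 3.1 is proved in Sections 4–7, and the examples are built in Sections 8–10. The letters $C,c$ denote positive constants which may change from line to line, and $a\asymp b$ means $c\le a/b\le C$. In Section 4 the constants depend only on $\alpha,K_0,C_0$.

## 4 Estimates along unstable curves

For a word $v=a_0\dots a_{n-1}$, let $f_v=f_{a_{n-1}}\circ\dots\circ f_{a_0}$, and let $E_v\subset E_{a_0}$ be the set of points whose successive images lie in $E_{a_1},\dots,E_{a_{n-1}}$.

**Lemma 4.1** *For $f=f_v$ on $E_v$ and $|a|\le\alpha$,*

$$|\det Df|\le\lambda^n|f_{1x}|,\qquad |f_{1x}+af_{1y}|\asymp|f_{1x}|\asymp\|Df\|. \tag{4}$$

*For a single branch $f=f_i$,*

$$|f_{1x}(z)|\asymp1/\delta_z(E_i),\qquad|D^2f|\le Cf_{1x}^2. \tag{5}$$

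**Proof.** Apply the cone conditions to $Df(1,0)$ and to $Df^{-1}(0,1)=(-f_{1y},f_{1x})/\det Df$. We get $|f_{1x}|\ge1$, $|f_{2x}|,|f_{1y}|\le\alpha|f_{1x}|$, and the bound on the determinant. Hence $|f_{2y}|\le2|f_{1x}|$, and (4) follows.

On a horizontal section of $E_i$, the function $\log|f_{1x}|$ oscillates by at most $C_0$, by D1, and $|f_{1x}|$ has integral 1. This gives the first part of (5), and D1 gives the second. QED.

By a *curve* we mean the graph of a $C^1$ function $g:[0,1]\to[0,1]$ with $|g'|\le\alpha$. It meets each lateral side of a post exactly once. By induction, its part in $E_v$ lies over an interval $I_v(g)$, and $f_v$ maps this part onto a curve, which we call $gv$. Let $\varphi_{g,v}:[0,1]\to I_v(g)$ be the inverse of the induced map on abscissas. Then $|\varphi_{g,v}'|\le\lambda^n$. By Lemma 4.1, $|I_i(g)|\le C\delta_{i,max}$.

**Lemma 4.2** *Let $\Delta=\|g-\tilde g\|_\infty$. Then $\|gv-\tilde gv\|_\infty\le C\lambda^n\Delta$. For $X\in(0,1)$, the points of $g$ and $\tilde g$ with abscissas $\varphi_{g,v}(X)$ and $\varphi_{\tilde g,v}(X)$ are joined in $E_v$ by a path of length at most $C\Delta$.*

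**Proof.** Put $f=f_v$ and $g_u=(1-u)g+u\tilde g$. Let $z_u$ be the point of $g_u$ with abscissa $\varphi_{g_u,v}(X)$. Implicit differentiation gives

$$\frac{dz_u}{du}=\frac{\tilde g-g}{f_{1x}+g_u'f_{1y}}\,(-f_{1y},f_{1x}),\qquad\frac{d f(z_u)}{du}=\frac{\tilde g-g}{f_{1x}+g_u'f_{1y}}\,(0,\det Df).$$

Now use (4). QED.

A *pair* $\ell=(g,\rho)$ consists of a curve and a positive continuous probability density on $[0,1]$. Let $m_\ell$ be the measure on the curve which projects to $\rho\,dx$. With $\varphi=\varphi_{g,v}$, set

$$p_v(\ell)=\int_{I_v(g)}\rho\,dx,\qquad\ell v=\Big(gv,\ \frac{(\rho\circ\varphi)\,|\varphi'|}{p_v(\ell)}\Big). \tag{6}$$

Thus $m_{\ell v}$ is the normalized image of $m_\ell|_{E_v}$, and $p_{vv'}(\ell)=p_v(\ell)p_{v'}(\ell v)$. Both $p_v(\ell)$ and $\ell v$ are continuous in $\ell$ for the $C^1\times C^0$ topology.

A pair is *horizontal* if $g$ is constant and $\rho=1$. Let $\mathcal P$ be the $C^1\times C^0$ closure of the set of all $\ell v$ with $\ell$ horizontal, the empty word included. It is invariant under each map $\ell\mapsto\ell i$.

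**Lemma 4.3** *For $\ell=(g,\rho)\in\mathcal P$, the functions $g'$, $\log\rho$ and $\log|\varphi_{g,i}'|$ are $C$-Lipschitz. In particular $\mathcal P$ is compact and $\rho\asymp1$. For $z\in E_v$ on the curve $g$,*

$$p_v(\ell)\asymp\|Df_v(z)\|^{-1},\qquad c\,\delta_{i,min}\le p_i(\ell)\le C\delta_{i,max}. \tag{7}$$

**Proof.** It is enough to prove the Lipschitz bounds for images of horizontal pairs, whose curves are $C^2$. Write $(X(x),Y(x))=f_i(x,g(x))$. By Lemma 4.1,

$$(gi)''(X)=\frac{Y''X'-X''Y'}{X'^3}=\frac{\det Df_i}{X'^3}\,g''(x)+O(1).$$

The coefficient of $g''$ is multiplicative along orbits. By (4), a product of $m$ consecutive coefficients is $O(\lambda^m)$. So all images of horizontal lines have $|g''|\le C$.

It follows from (5) that $|X''|\le CX'^2$, which means that $\log|\varphi'_{g,i}|$ is $C$-Lipschitz. By (6), one step changes a Lipschitz constant $L$ for $\log\rho$ into at most $\lambda L+C$. So these constants stay bounded.

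Since the densities of $\ell$ and $\ell v$ are both $\asymp1$, formula (6) gives $p_v(\ell)\asymp|\varphi'_{g,v}|$. Lemma 4.1 then gives (7). QED.

For $\ell,\tilde\ell\in\mathcal P$, put $\Delta(\ell,\tilde\ell)=\|g-\tilde g\|_\infty\le1$. Let $\theta=e^{-\gamma}=\lambda^{1/4}$. The next lemma says that two pairs which follow one itinerary acquire nearly the same transition probabilities, unless they enter a very thin post too early.

**Lemma 4.4** *Let $\ell,\tilde\ell\in\mathcal P$, and put $\ell_j=\ell a_0\dots a_{j-1}$ and $\tilde\ell_j=\tilde\ell a_0\dots a_{j-1}$. Suppose that $M\ge1$ and*

$$\theta^j\sqrt{\Delta(\ell,\tilde\ell)}\le Mp_{a_j}(\ell_j)\qquad(0\le j\le k). \tag{8}$$

*Then*

$$\Big|\frac{p_{a_k}(\tilde\ell_k)}{p_{a_k}(\ell_k)}-1\Big|\le CM\theta^{k/2}. \tag{9}$$

**Proof.** Let $[\,\cdot\,]$ be the Hölder seminorm of exponent $1/2$, and let $\Theta(\ell,\tilde\ell)=[\log(\rho/\tilde\rho)]\le C$. The function $\log(\rho/\tilde\rho)$ vanishes somewhere, so it is bounded by $\Theta$. By Lemma 4.2, corresponding endpoints of $I_i(g)$ and $I_i(\tilde g)$ are within $C\Delta$. Writing $p=p_i(\ell)$, we get

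$$|p_i(\tilde\ell)-p|\le C(\Theta p+\Delta). \tag{10}$$

Put $\epsilon=\sqrt\Delta/p$. We claim that

$$\Theta(\ell i,\tilde\ell i)\le\sqrt\lambda\,\Theta(\ell,\tilde\ell)+C\sqrt\epsilon. \tag{11}$$

Let $\varphi=\varphi_{g,i}$ and $\tilde\varphi=\varphi_{\tilde g,i}$. Up to an additive constant, the logarithm of the new ratio of densities is $\log(\rho/\tilde\rho)\circ\varphi+u$, where

$$u=\log\tilde\rho\circ\varphi-\log\tilde\rho\circ\tilde\varphi+\log|\varphi'|-\log|\tilde\varphi'|.$$

This function is $C$-Lipschitz, so $[u]\le C\min(1,\|u\|_\infty^{1/2})$. It therefore suffices to prove $\|u\|_\infty\le C\epsilon$ when $\epsilon$ is below a small constant.

Put $f=f_i$ and consider the path of Lemma 4.2. At its initial point $1/|f_{1x}|\asymp p$. By (5), $1/f_{1x}$ varies along the path by at most $C\Delta\le C\epsilon p$. Hence $|f_{1x}|\asymp1/p$ on the whole path, and $Df$ varies by at most $C\Delta/p^2\le C\epsilon/p$.

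Since $g'$ and $\tilde g'$ are $C$-Lipschitz, interpolation gives $\|g'-\tilde g'\|_\infty\le C\sqrt\Delta$. So the slopes of the two curves at the ends of the path differ by at most $C\epsilon$. The numbers $1/\varphi'=f_{1x}+g'f_{1y}$ and $1/\tilde\varphi'$ thus have size $\asymp1/p$ and differ by at most $C\epsilon/p$. Also $|\varphi-\tilde\varphi|\le C\Delta$. This proves (11).

Now $\Delta(\ell_j,\tilde\ell_j)\le C\theta^{4j}\Delta(\ell,\tilde\ell)$. By (8), the value of $\epsilon$ at step $j$ is at most $CM\theta^j$. Iterating (11) gives $\Theta(\ell_k,\tilde\ell_k)\le CM\theta^{k/2}$. Since $\Delta/p\le\epsilon$, (10) gives (9). QED.

## 5 Coupling of itineraries

In Sections 5–7 we assume the hypotheses of Theorem 3.1 and write $d_i=\delta_{i,max}$. Each of W1 and W2 implies $\sum d_i<\infty$.

**Lemma 5.1** *For every $\ell\in\mathcal P$ we have $\sum_ip_i(\ell)=1$.*

**Proof.** The intervals $I_i(g)$ have disjoint interiors. By Lemma 4.2 and dominated convergence, $\sum_i|I_i(g)|$ is continuous in $g$ for the uniform norm. For each $\epsilon\in(0,1)$, G2 and Fubini's theorem show that this sum equals 1 on the curve $(1-\epsilon)g+\epsilon y$ for almost every $y\in[0,1]$. Let $\epsilon\to0$. QED.

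We obtain a Markov chain on $\mathcal P$: given $\ell_n$, choose $a_n=i$ with probability $p_i(\ell_n)$, and put $\ell_{n+1}=\ell_na_n$. The nested intervals $I_{a_0\dots a_n}$ determine a point $z$ on the curve of $\ell_0$. This point has law $m_{\ell_0}$. Almost surely, $F^nz$ lies in $\operatorname{int}E_{a_n}$ and on the curve of $\ell_n$ for every $n\ge0$.

We run two such chains together by the maximal coupling. At each step both choose $i$ with probability $\min(p_i(\ell_n),p_i(\tilde\ell_n))$, and the remaining masses are coupled independently. Call $n$ a *disagreement* if $a_n\ne\tilde a_n$. Let $B_n$ be the infimum, over all initial pairs in $\mathcal P$, of the probability that the first $n$ steps contain no disagreement.

Put $\omega(t)=\sum_i\min(d_i,e^{-t})$, which decreases to zero. By (7) and termwise integration,

$$\sum_{i:\,p_i(\ell)<e^{-t}}p_i(\ell)\le C\omega(t),\qquad H(T)\le\int_0^T\omega(t)\,dt\le H(T)+\sum_id_i. \tag{12}$$

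**Proposition 5.2** *We have $\sum_nB_n=\infty$.*

**Proof.** Suppose first that $\Delta(\ell_0,\tilde\ell_0)\le e^{-2t}$ for some $t\ge0$. Call $i$ *wide at step $k$* if $i=1$ or $p_i(\ell_k)\ge e^{-t-\gamma k}$. By (7), $c_1=\min_{\mathcal P}p_1$ is positive, so strings of wide symbols satisfy (8) with $M=1/c_1$.

Suppose the chains have chosen the same wide symbols before step $k$. By (9) and (12), they do so again with probability at least

$$\max\big(c_1,\ 1-C\theta^{k/2}-C\omega(t+\gamma k)\big).$$

Since $\max(c_1,1-u)\ge e^{-Cu}$ for $u\ge0$, the probability of no disagreement in $n$ steps is at least

$$c\exp\Big(-C\sum_{k<n}\omega(t+\gamma k)\Big). \tag{13}$$

The sequence $B_n$ is nonincreasing, so it suffices to prove $\limsup nB_n>0$.

*Case 1: W1 holds.* Take $t=0$. By (12) and (13), $B_n\ge ce^{-CH(\gamma n)}$. Along a subsequence this is $n^{-o(1)}$.

*Case 2: W2 holds and W1 fails.* Then $\int_0^\infty\omega=\infty$. Put $L=4s+1$. The sequence $L^{2m}\omega(L^m)$ is unbounded, since otherwise the integral would converge. Infinitely many of its terms exceed both 1 and the preceding term. So there are arbitrarily large $t$ with

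$$\omega(Lt)\ge L^{-2}\omega(t),\qquad\omega(Lt)\ge(Lt)^{-2}.$$

By (2) for strips and W2, at most $Ce^{4st}$ strips have maximal height above $e^{-2t}$. For large $t$ as above, the sum of $d_i$ over the other indices is at least

$$\omega(Lt)-Ce^{4st}e^{-Lt}=\omega(Lt)-Ce^{-t}\ge c\,\omega(t).$$

By W2 and (7), $p_i\ge cd_i$ on $\mathcal P$. So with probability at least $c\,\omega(t)$ both chains begin with the same such index, after which $\Delta\le e^{-2t}$. Now (13) with $n=\lfloor1/\omega(t)\rfloor$ gives $B_n\ge c\,\omega(t)\ge c/n$. QED.

**Corollary 5.3** *The proportion of disagreements among the first $n$ steps tends to zero almost surely. Its expectation tends to zero uniformly in the initial pairs.*

**Proof.** By the strong Markov property, the successive runs of agreement stochastically dominate independent variables $Z_j$ with $P(Z_j\ge n)=B_n$. These have infinite mean. The number of disagreements is dominated by the number of renewals with gaps $Z_j+1$. By the strong law, that number is $o(n)$ almost surely, hence also in mean. QED.

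**Remark 5.4** Sections 6 and 7 use W1 and W2 only through $\sum d_i<\infty$ and Proposition 5.2. Both hold with no width condition if D1 is strengthened to $|D^2f|\le C|f_{1x}|$, as it is in [7]. Indeed, $\log|f_{1x}|$ then has bounded gradient, so $\delta_{i,max}\asymp\delta_{i,min}$. In the proof of Lemma 4.4 we get $\|u\|_\infty\le C\sqrt\Delta$ and $|\log(p_i(\tilde\ell)/p)|\le\Theta+\|u\|_\infty$. So (9) holds for all words with $M=1$, and $\inf B_n>0$.

## 6 Construction of the SRB measure

The space $\mathcal P$ is compact, and the series $\sum p_i$ converges uniformly. Hence the transition operator preserves continuous functions and has a stationary probability. An extreme one gives a stationary ergodic process $(\ell_n,a_n)_{n\in\mathbf Z}$. Let $\nu$ be the law of $\mathbf a=(a_n)$ on $\mathbf N^{\mathbf Z}$, and let $\sigma$ be the shift.

By Lemma 4.2, the curve of $\ell_0$ is the limit of $ga_{-n}\dots a_{-1}$ for any fixed curve $g$. So the point $z$ determined by the chain is a measurable function $\pi(\mathbf a)$, and $F\pi=\pi\sigma$ almost surely. Put $\mu=\pi_*\nu$. This measure is invariant and ergodic. The orbit $(\pi\sigma^n\mathbf a)_{n\in\mathbf Z}$ determines $\mathbf a$, since $\pi\sigma^n\mathbf a\in\operatorname{int}E_{a_n}$. Therefore $(\sigma,\nu)$ is the natural extension of $(F,\mu)$.

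**Proposition 6.1** *The basin of $\mu$ has full area.*

**Proof.** Couple the stationary chain, from time 0 on, with a chain started at a horizontal pair $\tilde\ell_0$. Let $z,\tilde z$ be their points. The point $z$ lies in the basin almost surely, by the ergodic theorem.

Suppose that $[n-K,n+K)$ contains no disagreement, where $n\ge K$. Then $\Delta(\ell_n,\tilde\ell_n)\le C\lambda^K$. The abscissas of $F^nz$ and $F^n\tilde z$ lie in the intervals $I_{a_n\dots a_{n+K-1}}$ of these two curves. Those intervals have length at most $\lambda^K$ and are within $C\lambda^K$ of each other, by Lemma 4.2. Hence $|F^nz-F^n\tilde z|\le C\lambda^K$.

For each $K$ this holds for a set of $n$ of density one, by Corollary 5.3. So $\tilde z$ also lies in the basin almost surely. It is uniformly distributed on an arbitrary horizontal line, and Fubini's theorem finishes the proof. QED.

## 7 The Bernoulli property and the entropy formula

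For two laws on words of length $n$, their $\bar d$-distance is the least expected proportion of differing letters over all couplings. We use two theorems of Ornstein [14], [15].

* A finite-valued stationary process which is very weak Bernoulli is isomorphic to a Bernoulli shift. A process is very weak Bernoulli if the $\bar d$-distance between the law of its next $n$ letters and their conditional law given a finite past tends to zero, uniformly in that past.
* A system generated by an increasing sequence of Bernoulli factors is a Bernoulli shift, possibly of infinite entropy.

**Proposition 7.1** *The system $(\sigma,\nu)$ is Bernoulli.*

**Proof.** Put $a_n^{(r)}=\min(a_n,r)$. The law of $a_0^{(r)}\dots a_{n-1}^{(r)}$, with or without conditioning on the past, is a mixture of the corresponding laws for chains started at points of $\mathcal P$. By Corollary 5.3 and the convexity of $\bar d$, any two such mixtures are at distance $o(1)$, uniformly. So each process $a^{(r)}$ is Bernoulli. These factors increase and generate. QED.

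Let $\xi_n=-\log p_{a_n}(\ell_n)$, and let $\chi\in[0,\infty]$ be its mean for the stationary chain. Thus

$$\chi=-\mathbf E\sum_ip_i(\ell_0)\log p_i(\ell_0).$$

By (12), $\chi\le C\int_0^\infty\omega$, which is finite if $-\sum d_i\log d_i<\infty$.

We keep the coupling of Proposition 6.1 and define $\tilde\xi_n$ in the same way for the second chain. By (7),

$$\log\|DF^n(\tilde z)\|=\sum_{k<n}\tilde\xi_k+O(1).$$

The left side is at least $n\log K_0$. The next two lemmas therefore complete the proof of Theorem 3.1.

**Lemma 7.2** *Almost surely, $\frac1n\sum_{k<n}\tilde\xi_k\to\chi$. If $\chi<\infty$, there are almost surely finitely many disagreements.*

**Proof.** Suppose $\chi=\infty$. If $k\ge K$ and $[k-K,k]$ contains no disagreement, (10) gives

$$\tilde\xi_k\ge\min(\xi_k,K\log K_0)-C.$$

Such $k$ have density one, and $\tilde\xi_k\ge0$ for all $k$. By the ergodic theorem, the lower limit of the averages is at least $\mathbf E\min(\xi_0,K\log K_0)-C$. Let $K\to\infty$.

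Suppose $\chi<\infty$, and fix $m,K$ and $t\ge0$. If $\xi_{m+j}\le t+\gamma j$ for $0\le j\le k$, then (8) holds from time $m$ with $M=e^t$. By (9), the probability that this happens and that the first disagreement from time $m$ on is $m+k$ is at most $Ce^t\theta^{k/2}$. So the probability of some disagreement from time $m$ on is at most

$$\sum_{j\ge0}P(\xi_0>t+\gamma j)+Ce^t\theta^{K/2}+P\big([m,m+K)\text{ contains a disagreement}\big).$$

The first term is small for large $t$, because $\xi_0$ is integrable. The second is then small for large $K$. The third is then small for a suitable $m$, by Corollary 5.3. Hence there are almost surely finitely many disagreements.

Also $\xi_k=o(k)$ almost surely. So after the last disagreement, (8) holds for all $k$ with some random $M$. By (9), $\tilde\xi_k-\xi_k\to0$, and we apply the ergodic theorem to $\xi_k$. QED.

**Lemma 7.3** *We have $h_\mu(F)=\chi$.*

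**Proof.** We have $h_\mu(F)=h_\nu(\sigma)=\sup_rh_r$, where $h_r$ is the entropy of $a^{(r)}$. The number $h_r$ is the conditional entropy of $a^{(r)}_0$ given its past. Conditioning also on $\ell_0$ can only lower it, so

$$h_r\ge-\mathbf E\sum_{i<r}p_i(\ell_0)\log p_i(\ell_0).$$

Thus $h_\mu(F)\ge\chi$.

Now let $\chi<\infty$ and $\epsilon>0$. At most $e^{n(\chi+\epsilon)}$ words $v$ of length $n$ satisfy $p_v(\tilde\ell_0)\ge e^{-n(\chi+\epsilon)}$. By Lemma 7.2, $\tilde a_0\dots\tilde a_{n-1}$ is one of them with probability tending to 1. Choose $m$ so that, with probability at least $3/4$, there is no disagreement from time $m$ on. Then for large $n$ the word $a^{(r)}_0\dots a^{(r)}_{n-1}$ lies, with probability at least $1/2$, in a fixed set of at most $r^me^{n(\chi+\epsilon)}$ words. The Shannon-McMillan theorem gives $h_r\le\chi+\epsilon$. QED.

## 8 Maps with divergent averages

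In our examples the vertical coordinate records the past itinerary. Condition D1 lets a thin post depend on fine details of that coordinate, and hence on the remote past. We use this to copy a sign forward in time, until a rarer family of posts appears and replaces it by the opposite sign.

From now on $P$ is Lebesgue measure on $Q$, and $F^nz=(x_n,y_n)$. "The past" at time $n$ means $y_0$ together with the posts visited before time $n$.

**Lemma 8.1** *Suppose there are continuous $\Phi_j:[0,1]\to[-1,1]$ and positive integers $V_K=o(N_K)$ such that*

$$\epsilon_j=\limsup_{K\to\infty}\ \max_{V_K\le n<N_K}P\big(\Phi_j(y_n)\ne(-1)^K\big)$$

*tends to zero as $j\to\infty$. Then $F$ has divergent averages.*

**Proof.** Let $A_K$ be the average of $\Phi_j(y_n)$ over $n<N_K$, and put $D_K=|A_K-(-1)^K|$. Then $\limsup\int D_K\,dP\le2\epsilon_j$. Let $W$ be the set where the averages of all continuous functions converge. On $W$ we have $D_K+D_{K+1}\to2$. Hence $P(W)\le2\epsilon_j$ for every $j$. QED.

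**Lemma 8.2** *Let $0<\eta\le1$. Suppose that the width $\delta=x^+-x^-$ of a post and the first two derivatives of $x^\pm$ are at most $1/10$ in absolute value. Let $\psi:[0,1]\to[0,1]$ be affine with $0<\psi'\le e^{-\eta}$. Then*

$$f(x,y)=\Big(\frac{x-x^-(y)}{\delta(y)},\ \psi(y)\Big) \tag{14}$$

*satisfies H1–H4 and D1 with $\alpha=1/2$, $K_0=e^\eta$, $C_0=1$.*

**Proof.** We have $f_{1x}=1/\delta\ge10$, $|f_{1y}|\le f_{1x}/10$, $f_{2x}=0$ and $0<f_{2y}\le e^{-\eta}$. These give H1–H4. The only second derivatives which can be nonzero satisfy $\delta^2|f_{1xy}|\le1/5$ and $\delta^2|f_{1yy}|\le1/20$. QED.

If all branches have the form (14), then $x_n$ is uniformly distributed given the past. So the conditional probability of each post is its width at height $y_n$.

**Letters.** Fix $\eta\in(0,1]$, a closed interval $J_0\subset(0,1)$ of length $e^{-\eta}$, and distinct points $y^\pm\in(0,1)\setminus J_0$. For a sign $s$ and $k\ge k_0$, put

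$$J_k^s=y^s+4^{-k}[2,3],\qquad U_k^s=y^s+4^{-k}(-4,4).$$

Take $k_0$ so large that the closures of $U^\pm_{k_0}$ are disjoint and lie in $(0,1)\setminus J_0$. Then $U_k^s$ contains $J_l^s$ for $l\ge k$ and misses all the other intervals $J$.

Each post will carry a *letter*, and several posts may share one. A letter $b$ has either level 0, or a level $k\ge k_0$ and a sign $s$. There are finitely many letters of each level. To $b$ we attach an increasing affine map $\psi_b$ of $[0,1]$ into $J_0$ or $J_k^s$, respectively, with disjoint images for different letters. A post with letter $b$ is mapped by (14) with $\psi=\psi_b$. For a word $v=b_1\dots b_m$, put $\psi_v=\psi_{b_m}\circ\dots\circ\psi_{b_1}$.

Let $\mathcal W_k$ be the set of words in letters of level less than $k$, including the empty word. The sets $\psi_v(U_k^s)$, for $v\in\mathcal W_k$ and $s=\pm$, are pairwise disjoint, as one sees by cancelling common last letters. Their union $Z_k$ has length $O(4^{-k})$, because $\sum_b\psi_b'<1$.

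Fix a $C^\infty$ function $\kappa:\mathbf R\to[0,1]$ which is supported in $(-4,4)$ and equals 1 on $[0,3]$. Define

$$\kappa^s_{k,r}(y)=\sum_{v\in\mathcal W_k,\ \psi_v'\ge e^{-r}}\kappa\big(4^k(\psi_v^{-1}y-y^s)\big).$$

The sum is finite and its terms have disjoint supports. So $\kappa^+_{k,r}+\kappa^-_{k,r}\le1$, and the first two derivatives of $\kappa^s_{k,r}$ are bounded by $C(4^ke^r)^2$. The same cancellation gives two properties.

R1. Suppose that the last letter of level $\ge k$ before time $n$ has sign $s$ and is followed by the word $v$. Then $\kappa_{k,r}^{-s}(y_n)=0$. If $\psi_v'\ge e^{-r}$, then also $\kappa^s_{k,r}(y_n)=1$.

R2. If no letter of level $\ge k$ occurs before time $n$ and $y_0\notin Z_k$, then $\kappa_{k,r}^\pm(y_n)=0$.

Let $s_k(n)$ be the sign in R1, when it exists. A *reversal of level $k$* occurs at time $n$ if the letter at that time has level $k$ and sign $-s_k(n)$.

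**Lemma 8.3** *Suppose there are increasing sequences of integers $L_k\le V_k=o(N_k)$ and a summable sequence $\beta_k$ with the following properties.*

*(a) For $n\ge V_k$, the probability that $[n-L_k,n)$ contains no letter of level $\ge k$ is at most $\beta_k$.*

*(b) For $n\ge V_{k+1}$, the probability that $[n-L_{k+1},n)$ contains a reversal of level $k$ is at most $\beta_k$.*

*(c) With probability tending to 1 as $K\to\infty$, all letters of level $\ge K$ before time $N_K$ have sign $(-1)^K$.*

*Then $F$ has divergent averages.*

**Proof.** Let $j<K$ and $V_K\le n<N_K$. Discard the events in (a) for $j\le k\le K$, those in (b) for $j\le k<K$, and the failure of (c). Their total probability is at most $2\sum_{k\ge j}\beta_k+o(1)$.

On the remaining set $s_K(n)=(-1)^K$. For $j\le k<K$, the last letter of level $\ge k+1$ lies in $[n-L_{k+1},n)$. It makes $s_k$ and $s_{k+1}$ equal, and no reversal of level $k$ follows it. Hence $s_j(n)=(-1)^K$.

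Choose $r$ so that $\psi_v'\ge e^{-r}$ for all $v\in\mathcal W_j$ of length less than $L_j$. Put $\Phi_j=\kappa^+_{j,r}-\kappa^-_{j,r}$. By R1, $\Phi_j(y_n)=(-1)^K$ on the remaining set. Apply Lemma 8.1. QED.

## 9 Sharpness of the width condition

We prove Theorem 3.2, beginning with two reductions.

If $\sum d_i=\infty$, choose disjoint finite sets of indices $A_n$ and positive numbers $d_i'\le\min(d_i,e^{-4^n})$, $i\in A_n$, with sum $2^{-n}$. For the other indices put $d_i'=\min(d_i,2^{-i})$. The new sequence is summable and has $H(4^n)\ge2^n$. So we may assume $\sum d_i<\infty$, and also that $d_i$ is nonincreasing.

Next put $w_j=d_{3j+2}$, $R_j=\log(1/w_j)$ and $G(t)=\sum_jw_j\min(t,R_j)$. The function $d\min(t,\log(1/d))$ increases with $d$ on $(0,1/e)$, so $3G\ge H-O(1)$. For the rest of this section, fix $c>0$ such that $G(t)\ge4c\log t$ for large $t$.

The sequence may be very irregular. The next lemma cuts it into finite blocks, each of which keeps the logarithmic growth over its own range of $t$.

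**Lemma 9.1** *There are numbers $t(J)\to\infty$ such that, for each large $J$ and all sufficiently large $J'$,*

$$\sum_{J\le j<J'}w_j\min(t,R_j)\ge c\log t\qquad\text{for }t(J)\le t\le t(J').$$

**Proof.** Write $G=G_{<J}+G_{\ge J}$, according to the index $j$. For $t\le R_J$, the function $G_{\ge J}$ is linear, while $G_{<J}$ is concave and vanishes at 0. For $t\ge R_J$, the function $G_{<J}$ is constant. So $G_{\ge J}/G_{<J}$ is continuous and nondecreasing in $t$, and it tends to infinity. For fixed $t$ it tends to zero as $J\to\infty$. For large $J$, let $t(J)$ be a point where it equals 1. Then $t(J)\to\infty$.

Given $J$, choose $t'$ with $G(t')\ge4\sup G_{<J}$. Take $J'$ so large that $G_{\ge J'}(t')\le G(t(J))/4$. For $t(J)\le t\le t'$, the sum in question is $G_{\ge J}-G_{\ge J'}\ge G/2-G/4$. For $t'\le t\le t(J')$, it is $G_{<J'}-G_{<J}\ge G/2-G/4$. QED.

**The map.** Put $\eta=\min(1,c/800)$ and fix $k_0$ as in Section 8. Using Lemma 9.1, choose rapidly increasing integers $j_k$, $k\ge k_0$, with $j_{k_0}$ large. Block $k$ consists of the indices $j_k\le j<j_{k+1}$. Let $m_k$ be the sum of $w_j$ over this block, and let $G_k$ be the corresponding part of $G$. Put $t_k=t(j_k)$ and $L_k=\lceil t_k/(16\eta)\rceil$. We arrange that

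$$\sum_k4^km_k\le\eta,\qquad4^k\le e^{R_j/8}\ \text{ for } j\ge j_k,\qquad L_{k+1}\ge L_k^3. \tag{15}$$

Since $m_kt_k\ge G_k(t_k)\ge1$, we also have $m_kL_{k+1}^2\ge8$. By Lemma 9.1 and monotonicity,

$$G_k(16\eta n)\ge c\log\min(16\eta n,t_{k+1})\ge\frac c4\log n\qquad(L_k\le n\le L_{k+1}^3). \tag{16}$$

We use one letter $0$ of level 0, and one letter $(k,s)$ for each level and sign. Their maps $\psi$ are onto $J_0$ and $J_k^s$, with slopes $e^{-\eta}$ and $4^{-k}$.

Place straight columns of widths $w_j$, $j\ge j_{k_0}$, side by side from the left edge of $Q$. For $j$ in block $k$, cut column $j$ into three posts with letters $(k,+)$, $0$, $(k,-)$. The post with letter $(k,s)$ has width

$$w_j\Big(\frac{\epsilon_k^s}{m_k}+\frac12\kappa^s_{k,R_j/8}(y)\Big),\qquad\epsilon_k^s=\begin{cases}L_{k+1}^{-2}&\text{if }s=(-1)^k,\\ L_{k+1}^{-5}&\text{otherwise.}\end{cases} \tag{17}$$

The middle post takes the rest, which is at least $w_j/4$. Give these posts the indices $3j,3j+1,3j+2$, so that $\delta_{i,max}\le w_j\le d_i$. Cut the remainder of $Q$ into $3j_{k_0}-1$ equal straight posts with letter 0.

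By (15), the sides in column $j$ have first and second derivatives at most $Cw_je^{R_j/2}=C\sqrt{w_j}$. Since $j_{k_0}$ is large, Lemma 8.2 shows that $F$ is admissible.

The key estimate is that a level, once it has appeared, keeps reappearing.

**Lemma 9.2** *Let $L_k\le n\le L_{k+1}^3$. Given any past which ends with a letter of level $\ge k$, the probability that none of the next $n$ letters has level $\ge k$ is at most $2n^{-3}$.*

**Proof.** Let $v_l$ be the word formed by the next $l$ letters, and put $D_l=-\log\psi'_{v_l}$. At each step the conditional mean of $1/\psi_b'$ is at most $e^\eta+\sum_{k'}4^{k'}m_{k'}\le e^{2\eta}$. So $e^{D_l-2\eta l}$ is a supermartingale. By the maximal inequality, outside an event of probability at most $n^{-3}$ we have, for all $l$,

$$D_l\le2\eta l+3\log n. \tag{18}$$

Suppose that $v_l\in\mathcal W_k$ and that (18) holds for this $l$. By R1 and (17), the next letter has level $k$ with probability at least

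$$q_l=\frac12\sum\{w_j:\ j\text{ in block }k,\ \ R_j/8\ge2\eta l+3\log n\}.$$

Each $j$ is counted for at least $(\min(R_j,16\eta n)-24\log n)/(16\eta)$ values of $l\in[0,n)$. By (16), and since $24m_k\le c/8$,

$$\sum_{l<n}q_l\ge\frac{G_k(16\eta n)-24m_k\log n}{32\eta}\ge\frac{c\log n}{256\eta}\ge3\log n.$$

The probability in question is at most $n^{-3}+\prod_{l<n}(1-q_l)\le2n^{-3}$. QED.

**Proof of Theorem 3.2.** We check Lemma 8.3 with $V_k=2L_{k+1}^3$, $N_k=L_{k+1}^4$ and $\beta_k=C/L_k$.

(a) By (17), a letter of level $k$ has conditional probability at least $L_{k+1}^{-2}$ at every step. So the $L_{k+1}^3$ steps before $n$ contain none with probability at most $e^{-L_{k+1}}$. Otherwise we sum over the position of the last letter of level $\ge k$ and use Lemma 9.2. The probability in (a) is at most

$$e^{-L_{k+1}}+\sum_{l\ge L_k}2l^{-3}\le C/L_k.$$

(b) By R1 and (17), a reversal of level $k$ has probability at most $L_{k+1}^{-2}$ at each step.

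(c) Suppose that $y_0\notin\bigcup_{k\ge K}Z_k$ and that every letter of level $\ge K$ so far has been $(K,(-1)^K)$. By R1, R2 and (17), a different letter of level $\ge K$ comes next with probability at most

$$L_{K+1}^{-5}+2\sum_{k>K}L_{k+1}^{-2}\le CL_{K+1}^{-5}.$$

So (c) fails with probability at most $C4^{-K}+C/L_{K+1}$.

Thus $F$ has divergent averages.

It remains to obtain $\delta_{i,max}=d_i$ for a summable sequence. Choose $y_*>0$ so that $[0,y_*]$ misses $J_0$ and $U_{k_0}^\pm$. All widths are constant on this interval. Consider a second vector of widths, in which post $i\ge3j_{k_0}$ has width $d_i$ and the other posts share the remainder equally. On $[0,y_*]$ take convex combinations of the two vectors, keeping the order of the posts. Use a fixed smooth weight which gives the second vector at $y=0$ and the original one near $y_*$.

The sides change by $O(\sum_{i\ge3j_{k_0}}d_i)$ in $C^2$, so Lemma 8.2 still applies if $j_{k_0}$ is large. Now $\delta_{i,max}=d_i$ for $i\ge3j_{k_0}$. Since $y_n>y_*$ for $n\ge1$, only the transition at time 0 has changed. This does not affect (a) or (b), and it adds $o(1)$ to the probability that (c) fails. QED.

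## 10 Disjoint strips and straight posts

In these two examples the widths are not prescribed, so the posts can be made as thin as we need.

**Proof of Theorem 3.3, part 1.** We use Section 8 with $\eta=1$ and give every post its own letter. The strips are then disjoint. For $k\ge k_0$ put

$$m_k=2^{-4^k},\qquad L_k=m_k^{-2},\qquad\epsilon_k=e^{-1/m_k}.$$

Reserve a straight rectangle of width $m_k$ for level $k$, and fill the rest of $Q$ with finitely many thin straight posts of level 0.

Suppose the letters of level less than $k$ have been defined. Choose $r$ so that $\psi_v'\ge e^{-r}$ for all $v\in\mathcal W_k$ of length less than $L_k$. With $s=-(-1)^k$, put $q=\epsilon_k+(1-2\epsilon_k)\kappa_{k,r}^s$. Cut the rectangle of level $k$ into equal columns. Cut each column into a post of sign $s$ and relative width $q(y)$, and a post of sign $-s$. If the columns are thin enough, Lemma 8.2 applies. The resulting map is admissible, and $\sum\delta_{i,max}\le2$.

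We check Lemma 8.3 with $V_k=2L_k$ and $N_k=m_k^{-3}$. Level $k$ has conditional probability $m_k$ at each step, so the probability in (a) is at most $e^{-m_kL_k}=\epsilon_k$.

If one of the preceding $L_k$ letters has level $\ge k$, then by R1 a reversal of level $k$ has conditional probability at most $\epsilon_k$. So the probability in (b) is at most $2\epsilon_kL_{k+1}$, which is summable.

By R1 and R2, (c) fails with probability at most $C4^{-K}+N_K(\epsilon_K+\sum_{k>K}m_k)$. This tends to zero, since $m_{K+1}=m_K^4$. QED.

With straight posts the widths carry no information. We put the dependence on $y$ into the nonlinearity of the branches, and replace copying by a majority vote, as in [2].

**Proof of Theorem 3.3, part 2.** Take letters $(k,s)$ with $k\ge1$ and $s=\pm1$. Let $\psi_{(k,s)}$ be increasing affine maps of $[0,1]$ onto disjoint subintervals of $[1/4,3/4]$. Put $L_k=4^{k^2}$. For a word $v=(k_1,s_1)\dots(k_L,s_L)$ of length $L=L_k$, set

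$$M_k(v)=\operatorname{sign}\sum_{t<L:\ k_t=k+1}s_{t+1}.$$

Let $\kappa_0:\mathbf R\to[0,1]$ be smooth, supported in $(0,1)$, and equal to 1 on $[1/4,3/4]$. Define

$$\Phi_k=(-1)^k+\sum_v\big(M_k(v)-(-1)^k\big)\,\kappa_0\circ\psi_v^{-1},$$

where $v$ runs over the finitely many words of length $L_k$ with all levels at most $L_k$. The supports are disjoint, so $|\Phi_k|\le1$.

Give the left half of $[0,1]$ the sign $-1$ and the right half the sign $+1$. Divide each half into intervals of lengths $2^{-k-1}$, $k\ge1$, and divide the $k$-th interval into pieces of equal length $w_k$. Each piece $[x^-,x^-+w_k]$ in the half of sign $s$ is the base of a straight post with letter $(k,s)$. On this post put

$$f(x,y)=\Big(u+\tfrac12\Phi_k(y)u(1-u),\ \psi_{(k,s)}(y)\Big),\qquad u=\frac{x-x^-}{w_k}.$$

We have $f_{1x}\ge1/(2w_k)$ and $|f_{1y}|\le|\Phi_k'|$. If $w_k$ is small enough, then $|D^2f|\le w_k^{-2}$, and the map is admissible with $\alpha=1/2$, $K_0=2$, $C_0=3$.

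By Lemma 4.3, the density of $x_t$ given the past has a $C$-Lipschitz logarithm, with $C$ independent of the $w_k$. Write $(k_t,s_t)$ for the letter at time $t$. Then $k_t=k$ has conditional probability $\asymp2^{-k}$. If $\Phi_k(y)=s=\pm1$, a fraction $(\sqrt5-1)/2$ of the section at height $y$ of a post of level $k$ is mapped into the half of sign $s$. We take the $w_k$ so small that the corresponding conditional probability is at least $0.6$.

Fix $K$ and put $s=(-1)^K$. For $k\le K$ define

$$e_k=\max\{P(\Phi_k(y_n)\ne s):\ 2(L_k+\dots+L_{K-1})\le n\le L_K/2\}.$$

If $n\le L_K/2$ and $\Phi_K(y_n)\ne s$, then $y_0\in\psi_v[0,1]$ for some word $v$ of length $L_K-n$. The images of the letters have total length at most $1/2$. Hence $e_K\le2^{-L_K/2}$.

Let $k<K$, and take $n$ in the range defining $e_k$. For $n-L_k\le t\le n-2$, put $Y_t=s\,s_{t+1}\mathbf 1_{\{k_t=k+1\}}$, and let $\bar Y_t$ be its conditional mean given the past at time $t$. By the choice of $w_{k+1}$,

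$$\bar Y_t\ge2^{-k}\big(c-C\,\mathbf 1_{\{\Phi_{k+1}(y_t)\ne s\}}\big).$$

These times $t$ lie in the range defining $e_{k+1}$. By Markov's inequality, $\sum\bar Y_t\ge c2^{-k}L_k$ outside an event of probability at most $Ce_{k+1}$.

The variables $Y_t-\bar Y_t$ are bounded by 2, and they are orthogonal when their indices differ by at least 2. By Chebyshev's inequality, $\sum Y_t>0$ outside a further event of probability at most $C4^k/L_k$. A level above $L_k$ occurs in $[n-L_k,n)$ with probability at most $CL_k2^{-L_k}$.

Outside these events $\Phi_k(y_n)=s$, because $y_{n-L_k}\in[1/4,3/4]$. Thus $e_k\le Ce_{k+1}+C4^k/L_k$ with $C\ge1$, and so

$$e_j\le\sum_{k\ge j}\frac{(4C)^k}{L_k}+C^K2^{-L_K/2}.$$

Lemma 8.1 applies with $V_K=2(L_1+\dots+L_{K-1})$ and $N_K=L_K/2$. QED.
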